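# Diffusivity estimation from local measurements at and beyond the critical order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altmeyer, Cialenco and Pasemann proved that the augmented maximum likelihood estimator of the diffusivity of a semilinear SPDE is asymptotically normal when the nonlinearity has order less than one. For nonlinearities of order one, this was known only for one-dimensional Burgers equations. We find the limit law for all smooth local first-order nonlinearities, in every dimension, assuming only local bounds on the solution. We then go beyond the critical order. Asymptotic normality holds for rough forcing down to a sharp threshold, and for a class of conservative singular equations throughout its subcritical range. In particular it holds for the KPZ equation. We also prove it for the dynamical $\Phi^4_3$ model.

## 1. Introduction

Consider
$$dX=(\vartheta\Delta X+F)\,dt+B\,dW,\tag{1}$$
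where $W$ is a cylindrical Brownian motion and $F$ is an unknown drift, typically a nonlinear function of $X$. For a function $\phi$ on $\mathbb R^d$ put
$$\phi_\delta=\delta^{-d/2}\phi(\cdot/\delta),\qquad \phi^\delta=\delta^{-d}\phi(\cdot/\delta).$$
The solution is measured at the origin through a compactly supported kernel $K$. The augmented MLE of Altmeyer and Reiß [AR] is
$$\hat\vartheta_\delta=\frac{\int_0^T\langle X,\Delta K_\delta\rangle\,d\langle X,K_\delta\rangle}{\int_0^T\langle X,\Delta K_\delta\rangle^2\,dt}.\tag{2}$$
The horizon $T$ is fixed and $\delta\to0$.

### Previous results

For linear equations, [AR] prove a central limit theorem (CLT) at rate $\delta$, with an explicit deterministic bias.

For semilinear equations, Altmeyer, Cialenco and Pasemann [ACP] measure $F$ by an index $\nu>0$: at scale $\delta$, the drift $F$ is $\delta^\nu$ times smaller than $\Delta X$. Roughly, $\nu$ is two minus the order of $F$. Their main theorem gives
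$$\hat\vartheta_\delta-\vartheta=O_P(\delta^{\nu\wedge1}),\qquad\text{and a CLT if }\nu>1.$$
Their CLT for reaction–diffusion equations also needs a regularity-gap condition, which they verify for intervals and rectangles.

They leave the critical case $\nu=1$ open, except for the one-dimensional Burgers equation with $B=(-\Delta)^{-\gamma}$, $\gamma>1/4$, and an additional condition on $K$. Janák and Priola [JP] prove the CLT for the one-dimensional Burgers equation with space-time white noise and an additional, possibly nonlocal, reaction term.

To my knowledge, these are the only CLTs for (2) with a critical nonlinearity, and none is known for $\nu<1$ or for renormalised equations. Related work treats multiplicative noise [JR] and, under a different observation scheme, variation estimators for rough Burgers-type equations [COT].

### New results

1. Theorem 1 is an expansion of $\hat\vartheta_\delta$ that contains the main theorem of [ACP].
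2. Theorem 2 gives the limit law for general first-order nonlinearities, on every bounded domain and in every dimension. It contains both Burgers CLTs above. For rough external or delayed forcing, it improves the rate from $\delta^\nu$ to $\delta+\delta^{2\nu-\epsilon}$ and lowers the CLT threshold from $\nu>1$ to $\nu>1/2$. This threshold is sharp.
3. Theorem 3 gives the CLT for conservative singular equations with any scaling index $\nu\in(0,1)$. Corollary 4 treats the KPZ equation, where $\nu=1/2$.
4. Theorem 5 gives the CLT for the $\Phi^4_3$ equation, where $\nu=1$.

These results are consistent with the minimax lower bound $\delta^\nu$ in [ACP]. That bound uses $F=\delta^\nu\Delta X$, which is itself a change of $\vartheta$.

## 2. Statements

We say that $N_\delta\to\mathcal N(0,v)$ *mixing* if
$$E[\xi e^{iyN_\delta}]\to E[\xi]\,e^{-vy^2/2}\qquad\text{for all }\xi\in L^1(P),\ y\in\mathbb R.$$
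Then $N_\delta$ is asymptotically independent of every fixed random variable, and the convergence persists under every probability measure $P'\ll P$.

We write $\|\cdot\|$ for spatial $L^2$ norms. The inner product and norm of $L^2(0,T)$ are $(\cdot,\cdot)_T$ and $|\cdot|_T$.

### 2.1 The setting of [ACP]

Let $\Lambda\subset\mathbb R^d$ be bounded and open, with $0\in\Lambda$. Let $A_\delta$ be the Dirichlet operator $-\Delta$ on $\Lambda/\delta$. Put $A=A_1$, and let $A_0=-\Delta$ on $\mathbb R^d$. Bounded operators on $L^2(\Lambda/\delta)$ are extended by zero to $L^2(\mathbb R^d)$.

Theorems 1 and 2 use the following assumptions. They follow from the assumptions with the same names in [ACP].

**(B)** We have $B^*=QA^{-\gamma}$, with $Q$ bounded, $\gamma\ge0$ and $s:=1+2\gamma-d/2>0$. The operators $Q_\delta$ defined by $Q\phi_\delta=(Q_\delta\phi)_\delta$ converge strongly to an operator $Q_0$.

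**(K)** We have $K=(-\Delta)^m\tilde K$, where $m=\lceil\gamma\rceil$ and $\tilde K\in H^{2m+2}(\mathbb R^d)$ has compact support.

**(ND)** With
$$\Gamma(\phi,\psi)=\int_0^\infty\langle Q_0e^{-rA_0}A_0^{-\gamma}\phi,\;Q_0e^{-rA_0}A_0^{-\gamma}\psi\rangle\,dr,$$
both $\sigma_0=\|Q_0A_0^{-\gamma}K\|$ and $\Gamma_0=\Gamma(\Delta K,\Delta K)$ are positive.

Define
$$\Sigma=\frac{\sigma_0^2}{T\Gamma_0},\qquad \beta_i=-\frac{\Gamma(\Delta K,\partial_iK)}{\Gamma_0}\quad(1\le i\le d).$$
If $Q_0^*Q_0$ commutes with translations, then $\beta=0$. Indeed, $Q_0^*Q_0\Delta$ is then symmetric and commutes with the skew operator $\partial_i$, so the integrand in $\Gamma(\Delta K,\partial_iK)$ vanishes. This covers all the noise examples in [ACP] and [JP], where $Q_0$ is a multiple of the identity.

Let $\bar X(t)=\int_0^te^{-\vartheta(t-r)A}B\,dW(r)$ and $\tilde X=X-\bar X$. Set
$$Y_\delta(t;\phi)=\delta^{-s}\langle X(t),\phi^\delta\rangle,\qquad G_\delta(t)=\delta^{2-s}\langle F(t),K^\delta\rangle.$$
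Define $\bar Y_\delta$ and $\tilde Y_\delta$ in the same way from $\bar X$ and $\tilde X$. When $\phi$ is omitted, it is $\Delta K$. Put $V_{\delta,i}=-\bar Y_\delta(\cdot\,;\partial_iK)$.

We assume that $X$ is adapted, that $Y_\delta,G_\delta\in L^2(0,T)$, and that (1) holds when tested with $K_\delta$. Then
$$\hat\vartheta_\delta-\vartheta=\frac{\delta\sigma_\delta\int_0^TY_\delta\,dw_\delta+(Y_\delta,G_\delta)_T}{|Y_\delta|_T^2},\tag{3}$$
where $\sigma_\delta=\|Q_\delta A_\delta^{-\gamma}K\|$ and $w_\delta=\langle W,B^*K_\delta\rangle/\|B^*K_\delta\|$.

Call a process *delayed* if it is progressively measurable for $(\mathcal F_{(t-\tau)^+})_t$, for a fixed $\tau>0$. Deterministic and $\mathcal F_0$-measurable processes are delayed.

**Theorem 1.** Suppose that $|\tilde Y_\delta|_T=o_P(1)$ and
$$G_\delta=\delta\,b\cdot V_\delta+H_\delta+\rho_\delta.$$
Here $b$ is a measurable $\mathbb R^d$-valued process with almost surely bounded paths, and $H_\delta$ is delayed with $|H_\delta|_T=o_P(1)$. Put $\bar b=T^{-1}\int_0^Tb\,dt$. Then $|Y_\delta|_T^2\to T\Gamma_0/\vartheta$ in probability, and
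$$\hat\vartheta_\delta-\vartheta=\delta\,(N_\delta+\beta\cdot\bar b)+\frac{(\tilde Y_\delta,H_\delta)_T+(Y_\delta,\rho_\delta)_T}{|Y_\delta|_T^2},\tag{4}$$
where $N_\delta\to\mathcal N(0,\vartheta\Sigma)$ mixing.

Assumption F of [ACP] says exactly that $|\tilde Y_\delta|_T=o_P(1)$ and $|G_\delta|_T=O_P(\delta^\nu)$. Their theorem is therefore the case $b=0$, $H_\delta=0$.

### 2.2 First-order nonlinearities

Fix an open ball $U$ about $0$ with $\bar U\subset\Lambda$. Let $\mathcal C^a=B^a_{\infty,\infty}$ be the Hölder–Besov scale. Write $v\in L^q\mathcal C^a_{\rm loc}$ if $\chi v\in L^q(0,T;\mathcal C^a)$ for every $\chi\in C_c^\infty(U)$.

Suppose that (1) holds weakly in $U$, with
$$F=\nabla\cdot g(t,x,X,Z)+f(t,x,X,Z,\nabla X)+R+\zeta .$$
Here $Z$ is an auxiliary vector field, $R$ is an arbitrary lower-order term, and $\zeta$ is a rough forcing. Assume that the following hold almost surely.

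**(H1)** The functions $g(t,x,u,z)$ and $f(t,x,u,z,p)$ are measurable, and of class $C^{\lfloor s\rfloor+2}$ in the variables other than $t$. They and these derivatives are bounded on bounded sets.

**(H2)** The fields $X$ and $Z$ are bounded on $[0,T]\times U$. If $f$ depends on $p$, then $s>1$ and $\nabla X$ is also bounded there.

**(H3)** For some $\epsilon_0>0$, we have $R\in L^\infty\mathcal C^{s-1+\epsilon_0}_{\rm loc}$. Moreover, for $r>0$ and $2\le q<\infty$, if $X\in L^q\mathcal C^r_{\rm loc}$ then $Z\in L^q\mathcal C^{r+\epsilon_0}_{\rm loc}$.

**(H4)** For some $\nu\in(0,1]$, we have $X(0)\in\mathcal C^{s-1+\nu}_{\rm loc}$ and $\zeta\in L^\infty\mathcal C^{s-2+\nu}_{\rm loc}$. The process $\zeta$ is delayed.

**Theorem 2.** Assume (H1)–(H4). Let $b(t)=\partial_ug+\nabla_pf$, evaluated along the solution at $(t,0)$.

1. If $\zeta=0$ or $\nu>1/2$, then
$$\delta^{-1}(\hat\vartheta_\delta-\vartheta)-\beta\cdot\bar b\to\mathcal N(0,\vartheta\Sigma)\quad\text{mixing}.$$
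In particular, if $Q_0^*Q_0$ commutes with translations, the limit is the same as for $F=0$.
2. In all cases, $\hat\vartheta_\delta-\vartheta=O_P(\delta+\delta^{2\kappa})$ for every $\kappa<\nu$.
3. The conclusion of part 1 can fail at $\nu=1/2$. For $\nu<1/2$, the error can have exact order $\delta^{2\nu}$.

The theorem applies to conservation laws with any smooth flux, to viscous Hamilton–Jacobi equations, and to reaction–diffusion equations, whenever the solution has the stated local bounds. No moment bounds or regularity-gap condition are needed.

If $X\in L^\infty(0,T;L^2(\Lambda))$, interior Schauder estimates allow $Z=\nabla A^{-1}X$, after shrinking $U$. This covers Keller–Segel drifts and the two-dimensional Navier–Stokes equation in vorticity form.

In [JP], $s=1/2$, the solution is continuous, and the reaction term is bounded in $L^p\subset\mathcal C^{-1/p}$ for some $p>2$. So their CLT follows by taking $g=u^2/2$, $\zeta=0$ and $\nu=1/2$.

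### 2.3 Singular equations

From here on $K\in C_c^\infty(\mathbb R^d)$ is nonzero. The measurements need not be semimartingales. We therefore define the numerator of (2) as the limit in probability of its left-point Riemann sums. Existence of this limit is part of each statement.

Let $d\in\{1,2\}$. On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ consider
$$du=\big(\vartheta\Delta u+\nabla\cdot(u\,\mathcal Bu)\big)dt+\sqrt{2\vartheta}\,\nabla\cdot dW.\tag{5}$$
The choice of noise level is no restriction, because (2) is unchanged when the data are multiplied by a constant.

The operator $\mathcal B$ is a real, $\mathbb R^d$-valued Fourier multiplier whose symbol is bounded by $C|k|^{-a}$. We assume
$$a\ge0,\qquad \nu:=1+a-d/2\in(0,1).$$
If $a=0$, which forces $d=1$, we require $\mathcal B$ to be a constant. Rescaling (5) to scale $\delta$ multiplies the bound on the nonlinearity by $\delta^\nu$.

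Let $\mu$ be the law of mean-zero white noise. For a centred $\Phi=\sum_{n\geq1} I_n(\varphi_n)\in L^2(\mu)$, written in Wiener chaos with symmetric kernels, put
$$\|\Phi\|_{-1}^2=\sum_n n!\sum_{k_1,\dots,k_n\in2\pi\mathbb Z^d\setminus0}\frac{|\hat\varphi_n(k_1,\dots,k_n)|^2}{|k_1|^2+\dots+|k_n|^2}.$$
Let $\Pi_L$ be the multiplier $\chi(k/L)$, where $\chi$ is real, even, bounded, compactly supported and equal to $1$ near $0$. Put
$$F^L(u;\phi)=-\langle\Pi_Lu\;\mathcal B\Pi_Lu,\nabla\phi\rangle.$$

A *stationary energy solution* of (5) is a continuous, adapted, distribution-valued process with the following properties.

**(E1)** Each $u_t$ has law $\mu$.

**(E2)** For smooth $\phi$, the integrals $\mathcal A^L_t(\phi)=\int_0^tF^L(u_r;\phi)\,dr$ converge in probability to some $\mathcal A^\infty_t(\phi)$, and
$$u_t(\phi)=u_0(\phi)+\vartheta\int_0^tu_r(\Delta\phi)\,dr+\mathcal A^\infty_t(\phi)+M_t(\phi).$$
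The $M(\phi)$ are continuous martingales with $[M(\phi),M(\psi)]_t=2\vartheta t\langle\nabla\phi,\nabla\psi\rangle$.

**(E3)** For all centred polynomials $\Phi$ in finitely many Fourier coefficients,
$$E\Big|\int_{t'}^t\Phi(u_r)\,dr\Big|^2\le C|t-t'|\,\|\Phi\|_{-1}^2.$$

These are the standard properties of energy solutions [GJ, GP], and (E3) is known as the Itô trick. Such solutions arise as limits of Galerkin approximations when the nonlinearity preserves white noise [GJ]. The main examples are:

- the stochastic Burgers equation, with $d=1$, $a=0$ and $\nu=1/2$;
- the modified surface quasi-geostrophic equations [LZ], with $d=2$, $\mathcal B=\nabla^\perp(-\Delta)^{-(1+a)/2}$ and any $\nu=a\in(0,1)$.

**Theorem 3.** For every stationary energy solution of (5),
$$\delta^{-1}(\hat\vartheta_\delta-\vartheta)\to\mathcal N\Big(0,\frac{2\vartheta\|\nabla K\|^2}{T\|\Delta K\|^2}\Big)\quad\text{mixing}.$$

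In the next two statements, $\xi$ is space-time white noise and $\sigma>0$. The observation window is $[t_0,t_0+T]$ with $t_0>0$.

**Corollary 4 (KPZ).** Let $h$ be the Cole–Hopf solution of
$$\partial_th=\vartheta\partial_x^2h+\lambda(\partial_xh)^2+\sigma\xi$$
on $\mathbb T$, with $\lambda\neq0$ and any continuous initial condition. If $\int K=0$, then
$$\delta^{-1}(\hat\vartheta_\delta-\vartheta)\xrightarrow{d}\mathcal N\Big(0,\frac{2\vartheta\|K\|^2}{T\|\nabla K\|^2}\Big).\tag{6}$$

**Theorem 5 ($\Phi^4_3$).** Let $X$ be the renormalised solution of
$$\partial_tX=\vartheta\Delta X-\lambda X^3+m_0X+\sigma\xi,\qquad\lambda>0,$$
on the three-dimensional torus, with $X(0)\in\mathcal C^{-3/5}$. Then (6) holds, and the convergence is mixing.

## 3. Proof of Theorem 1

The first lemma combines the exponential martingale argument with Rényi's criterion for mixing.

**Lemma 6.** Let $w_\delta$ be Brownian motions in one filtration, with $[w_\delta,w_{\delta'}]_t=c(\delta,\delta')t$. Suppose that $c(\delta,\delta')\to0$ as $\delta\to0$, for each fixed $\delta'$. If $Y_\delta$ is progressive and $|Y_\delta|_T^2$ converges in probability to a constant $v$, then $\int_0^TY_\delta\,dw_\delta\to\mathcal N(0,v)$ mixing.

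*Proof.* By stopping, we may assume $|Y_\delta|_T^2\le v+1$. Fix $y\in\mathbb R$. The martingales
$$\mathcal E_\delta(t)=\exp\Big(iy\int_0^tY_\delta\,dw_\delta+\frac{y^2}2\int_0^tY_\delta^2\,dr\Big)$$
are uniformly bounded. Put $\eta_\delta=\mathcal E_\delta(T)-1=iy\int_0^T\mathcal E_\delta Y_\delta\,dw_\delta$. Then $|E\,\eta_\delta\overline{\eta_{\delta'}}|\le C|c(\delta,\delta')|$.

Hence $E\,\eta_\delta\bar\xi\to0$ for $\xi$ in the closed linear span of the $\eta_{\delta'}$ in $L^2(P)$. On the orthogonal complement this is trivial. Since $\eta_\delta$ is uniformly bounded, the convergence extends to all $\xi\in L^1(P)$. Now use $|Y_\delta|_T^2\to v$. ∎

### Operator estimates

For $\varphi\in C_c^\infty(\mathbb R^d)$ and small $\delta$, we have $(1+A_\delta)^{-1}(1-\Delta)\varphi=\varphi$. So the resolvents converge strongly. By Stone–Weierstrass, $h(A_\delta)\to h(A_0)$ strongly for every continuous $h$ on $[0,\infty)$ that vanishes at infinity.

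Let $\phi\in\{K,\partial_iK,\Delta K\}$ and write $\phi=(-\Delta)^m\tilde\phi$. If $\gamma>0$, then
$$A_\delta^{-\gamma}\phi=A_\delta^{m-\gamma}(1+A_\delta)^{-1}(1-\Delta)\tilde\phi,\qquad 0\le m-\gamma<1.$$
Thus, for every $\gamma\ge0$,
$$A_\delta^{-\gamma}\phi\to A_0^{-\gamma}\phi\quad\text{in }L^2.\tag{7}$$
In particular $\sigma_\delta\to\sigma_0$. With $k_\delta=A_\delta^{-\gamma}K$, both $k_\delta$ and $A_\delta k_\delta=-A_\delta^{-\gamma}\Delta K$ are bounded in $L^2$.

Since $|m-\gamma-\frac12|\le\frac12$, we also have
$$\|A_\delta^{-\gamma-1/2}\partial_iK\|\le\|A_\delta^{-1/2}\partial_i\tilde K\|+\|A_\delta^{1/2}\partial_i\tilde K\|\le\|\tilde K\|+\|\nabla\partial_i\tilde K\|.$$
For $\phi\in\{\partial_iK,\Delta K\}$, the spectral theorem now gives
$$\|e^{-rA_\delta}A_\delta k_\delta\|\le\frac C{1+r},\qquad\|e^{-rA_\delta}A_\delta^{-\gamma}\phi\|\le\frac C{\sqrt{1+r}},\qquad\int_0^\infty\|e^{-rA_\delta}A_\delta^{-\gamma}\phi\|^2dr\le C.\tag{8}$$

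By scaling, there is a cylindrical Brownian motion $W_\delta$ on $L^2(\Lambda/\delta)$ such that
$$\bar Y_\delta(t;\phi)=\delta^{-1}\int_0^t\big\langle Q_\delta e^{-\vartheta(t-r)A_\delta/\delta^2}A_\delta^{-\gamma}\phi,\;dW_\delta(r)\big\rangle.\tag{9}$$
From (8) and (9), for $\phi\in\{\partial_iK,\Delta K\}$ and $t'<t$,
$$E\,\bar Y_\delta(t;\phi)^2\le C,\qquad E\big|E[\bar Y_\delta(t)\mid\mathcal F_{t'}]\big|^2\le\frac{C\delta^2}{t-t'}.\tag{10}$$

### Averaging

**Lemma 7.** Let $\phi\in\{\partial_iK,\Delta K\}$, and let $b$ be any measurable real process with paths in $L^2(0,T)$. Then, in probability,
$$\int_0^Tb(t)\,\bar Y_\delta(t)\,\bar Y_\delta(t;\phi)\,dt\to\frac{\Gamma(\Delta K,\phi)}{\vartheta}\int_0^Tb(t)\,dt.$$

*Proof.* Put $\eta_\delta(t)=\bar Y_\delta(t)\bar Y_\delta(t;\phi)-\Gamma(\Delta K,\phi)/\vartheta$. By (10) and Gaussianity, $E\eta_\delta(t)^2\le C$.

By (7)–(9) and dominated convergence, with dominating function $C(1+r)^{-3/2}$, we have $E\eta_\delta(t)\to0$ for $t>0$.

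For $t'<t$, Wick's formula writes $\operatorname{Cov}(\eta_\delta(t),\eta_\delta(t'))$ as a sum of two products of covariances. In each product, one factor pairs $\bar Y_\delta(t)$ with an $\mathcal F_{t'}$-measurable variable. By (10), the covariance is therefore at most $C\delta(t-t')^{-1/2}$ in absolute value. Hence $\int_I\eta_\delta\,dt\to0$ in $L^2(P)$ for every interval $I$.

Let $b_n$ be the step function obtained by averaging $b$ over $2^n$ equal intervals. For fixed $n$, we get $(b_n,\eta_\delta)_T\to0$ in probability. Also $|b-b_n|_T\to0$ almost surely, and $|\eta_\delta|_T=O_P(1)$. Cauchy–Schwarz completes the proof. ∎

**Lemma 8.** If $H_\delta$ is delayed and $|H_\delta|_T=o_P(1)$, then $(\bar Y_\delta,H_\delta)_T=o_P(\delta)$.

*Proof.* By stopping, we may assume $|H_\delta|_T\le1$. Let $Y^\circ_\delta(t)=E[\bar Y_\delta(t)\mid\mathcal F_{(t-\tau)^+}]$, which vanishes for $t\le\tau$. By (10), $|Y^\circ_\delta|_T=O_P(\delta)$. Therefore $(Y_\delta^\circ,H_\delta)_T=o_P(\delta)$.

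Because $H_\delta$ is delayed, (9) and the stochastic Fubini theorem give
$$(\bar Y_\delta-Y^\circ_\delta,H_\delta)_T=-\int_0^T\langle Q_\delta v(r),dW_\delta(r)\rangle,$$
with the adapted integrand
$$v(r)=\delta^{-1}\int_r^{(r+\tau)\wedge T}H_\delta(t)\,A_\delta e^{-\vartheta(t-r)A_\delta/\delta^2}k_\delta\,dt.$$
For every $\lambda>0$, the function $t\mapsto\delta^{-1}\lambda e^{-\vartheta\lambda t/\delta^2}$ has $L^1(0,\infty)$ norm $\delta/\vartheta$. Young's convolution inequality, applied in each eigendirection of $A_\delta$, gives
$$\int_0^T\|v(r)\|^2dr\le\vartheta^{-2}\delta^2\|k_\delta\|^2|H_\delta|_T^2.$$
The expectation of the right side is $o(\delta^2)$. The claim follows from Itô's isometry. ∎

### Conclusion

Lemma 7 and $|\tilde Y_\delta|_T=o_P(1)$ give $|Y_\delta|_T^2\to T\Gamma_0/\vartheta$.

The Brownian motion $w_\delta$ corresponds to the unit vector $\sigma_\delta^{-1}(Q_\delta k_\delta)_\delta$. These vectors tend weakly to zero, because $Q_\delta k_\delta$ converges in $L^2$. So Lemma 6 applies. The martingale term in (3), divided by $\delta$, converges mixing to $\mathcal N(0,\vartheta\Sigma)$.

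By Lemma 7, and since $|b\cdot V_\delta|_T=O_P(1)$,
$$(Y_\delta,b\cdot V_\delta)_T=(T\Gamma_0/\vartheta)\,\beta\cdot\bar b+o_P(1).$$
By Lemma 8, $(Y_\delta,H_\delta)_T=(\tilde Y_\delta,H_\delta)_T+o_P(\delta)$. Insert both into (3) and absorb the $o_P(\delta)$ terms into $\delta N_\delta$. This proves (4). ∎

## 4. Proof of Theorem 2

We use three standard facts about Hölder–Besov spaces; see [BCD, Chapter 2].

- *Smoothing.* For $0<t\le T$, we have $\|e^{t\vartheta\Delta}v\|_{\mathcal C^{a'}}\le Ct^{-(a'-a)^+/2}\|v\|_{\mathcal C^a}$.
- *Composition.* Let $r>0$ be a noninteger, let $h$ be of class $C^{\lfloor r\rfloor+2}$, and let $v$ be bounded. On a ball, $\|h(\cdot,v)\|_{C^r}\le C(1+\|v\|_{C^r})$, where $C$ depends on $h$ and $\|v\|_\infty$.
- *Testing.* Let $\phi$ have compact support, and let $a$ be a noninteger. Suppose either that $a>0$ and $\phi\in L^1$ annihilates the polynomials of degree at most $a$, or that $-2<a<0$ and $\phi\in H^2$. If $\chi=1$ near $0$, then for small $\delta$,
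$$|\langle v,\phi^\delta\rangle|\le C\delta^a\|\chi v\|_{\mathcal C^a}.\tag{11}$$

For $a>0$, (11) is Taylor's formula. For $a<0$, it holds because the $j$th Littlewood–Paley block of $\phi^\delta$ has $L^1$ norm at most $C\min(1,(2^j\delta)^{-2})$.

We have $s\le2m+\frac12$. By (K), the functions $K$, $\partial_iK$ and $\Delta K$ therefore annihilate the polynomials of degree less than $s-\frac12$, $s+\frac12$ and $s+\frac32$, respectively.

**Lemma 9.** Almost surely, $\bar X\in L^\infty\mathcal C^r_{\rm loc}$ for every $r<s$.

*Proof.* Let $\chi\in C_c^\infty(\Lambda)$, and regard $\chi\bar X$ as a field on a large torus. For $a\geq0$, multiplication by $\chi$ maps $D(A^{a/2})$ boundedly into $H^a$. For even integers $a$ this is interior elliptic regularity, and the general case follows by interpolation. By duality,
$$\|A^{-a/2}(\chi\varphi)\|\le C\|\varphi\|_{H^{-a}}.$$
Since $Q$ is bounded, Itô's isometry and the spectral theorem give, for $0<\epsilon<1$,
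$$E\langle\bar X(t)-\bar X(t'),\psi\rangle^2\le C|t-t'|^\epsilon\|A^{-(1+2\gamma-\epsilon)/2}\psi\|^2.$$
Take $\psi=\chi\varphi$, with $\varphi$ a translate of the $j$th Littlewood–Paley kernel. Then the $j$th block of $\chi(\bar X(t)-\bar X(t'))$ has variance at most $C|t-t'|^\epsilon2^{-2j(s-\epsilon)}$ at every point. Gaussian moment bounds, the embedding $B^{r+d/p}_{p,p}\subset\mathcal C^r$ for large $p$, and Kolmogorov's criterion give the claim. ∎

**Lemma 10.** Almost surely, $\tilde X\in L^2\mathcal C^{s+\kappa}_{\rm loc}$ for every $\kappa<\nu$. There is also a $q>2$ such that $X\in L^q\mathcal C^r_{\rm loc}$ for every $r<s$.

*Proof.* Fix $q\in[2,\infty)$ with $2/q>1-\nu$, and put $a_q=s-1+\nu+2/q$. Then $s<a_q\le s+\nu\le s+1$. For $\chi\in C_c^\infty(U)$,
$$(\partial_t-\vartheta\Delta)(\chi\tilde X)=\chi F-2\vartheta\nabla\cdot(\tilde X\nabla\chi)+\vartheta\tilde X\Delta\chi\qquad\text{on }\mathbb R^d.$$
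Apply Duhamel's formula and the smoothing estimate. The contributions of $X(0)$, $R$ and $\zeta$ lie in $L^q\mathcal C^a$ for every $a<a_q$.

By (H1), (H2) and Lemma 9, the other source terms lie in $L^\infty\mathcal C^{-1}$. Hence $\tilde X\in L^q\mathcal C^a_{\rm loc}$ for $a<\min(1,a_q)$.

Now suppose $\tilde X\in L^q\mathcal C^r_{\rm loc}$ for a noninteger $r\in(0,s)$. Then $X$ and $Z$ lie in the same space. By the composition estimate, the other source terms lie in $L^q\mathcal C^{r-1}$; when $r<1$, we use only that $f$ is bounded. Smoothing and Young's inequality give $\tilde X\in L^q\mathcal C^a_{\rm loc}$ for $a<\min(r+1,a_q)$.

Finitely many steps reach any $a<a_q$. Taking $q=2$ proves the first claim. Taking $q>2$ and using Lemma 9 proves the second. ∎

The next lemma is a pointwise form of Bony's paralinearisation.

**Lemma 11.** Let $\alpha>0$, and let $\phi\in L^1$ have compact support and annihilate the polynomials of degree at most $\alpha$. Let $v$ be a bounded vector field on $[0,T]\times U$. Suppose $v\in L^q\mathcal C^r_{\rm loc}$ for one $q>2$ and all $r<\alpha$. Let $h(t,x,v)$ satisfy (H1) with $\alpha$ in place of $s$. Then
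$$D_\delta(t)=\big\langle h(t,\cdot,v(t))-\partial_vh(t,0,v(t,0))\,v(t),\;\phi^\delta\big\rangle$$
satisfies $|D_\delta|_T=o(\delta^\alpha)$.

*Proof.* Cutting $h$ off outside the range of $v$, we may assume its derivatives are bounded. Let $n_r(t)=1+\|v(t)\|_{C^r(U')}$, for a smaller ball $U'$ about $0$. Composition and (11) give
$$|D_\delta(t)|\le C\delta^rn_r(t)\qquad\text{for noninteger }r\in(0,\alpha).\tag{12}$$

Fix a noninteger $r_1<\alpha$ with $r_1+(r_1\wedge1)>\alpha$. Suppress $t$. Let $P$ be the Taylor polynomial of $v$ at $0$ of degree $\lfloor r_1\rfloor$, and let $\ell=\partial_vh(0,v(0))$. The mean value theorem gives
$$|h(x,v)-h(x,P)-\ell(v-P)|\le Cn_{r_1}^2|x|^{r_1+(r_1\wedge1)}.$$
The function $h(x,P(x))-\ell P(x)$ differs from a polynomial of degree at most $\lfloor\alpha\rfloor$ by at most $C(n_{r_1}|x|)^{\lfloor\alpha\rfloor+1}$. Consequently there are $\alpha'>\alpha$ and $J<\infty$ such that
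$$|D_\delta(t)|\le C\delta^{\alpha'}n_{r_1}(t)^J.\tag{13}$$

Choose $\eta\in(0,1)$ with $2(1+\eta J)\le q$. Then choose a noninteger $r\in(r_1,\alpha)$ with $(1-\eta)r+\eta\alpha'>\alpha$. A weighted geometric mean of (12) and (13) gives
$$|D_\delta(t)|\le C\delta^{(1-\eta)r+\eta\alpha'}n_r(t)^{1+\eta J}.$$
The last factor lies in $L^2(0,T)$. ∎

### Parts 1 and 2

All remainders below are measured in $L^2(0,T)$, almost surely.

Apply Lemma 11 to $g_i$, with $v=(X,Z)$, $\alpha=s$ and $\phi=\partial_iK$. For some $\epsilon>0$, both $Z$ and $\tilde X$ lie in $L^2\mathcal C^{s+\epsilon}_{\rm loc}$. By (11), their pairings with $(\partial_iK)^\delta$ are $o(\delta^s)$. Hence
$$\delta^{2-s}\langle\nabla\cdot g,K^\delta\rangle=-\delta^{1-s}\sum_i\langle g_i,(\partial_iK)^\delta\rangle=\delta\,\partial_ug\cdot V_\delta+o(\delta).$$

If $f$ depends on $p$, apply Lemma 11 with $v=(X,Z,\nabla X)$, $\alpha=s-1$ and $\phi=K$. By (11), the pairings of $X$, $Z$ and $\nabla\tilde X$ with $K^\delta$ are $o(\delta^{s-1})$. Hence
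$$\delta^{2-s}\langle f,K^\delta\rangle=\delta\,\nabla_pf\cdot V_\delta+o(\delta).$$
If $f$ does not depend on $p$, then $f(\cdot,\cdot,X,Z)\in L^2\mathcal C^{s-1+\epsilon}_{\rm loc}$. By (11), it contributes $o(\delta)$ to $G_\delta$. The same is true of $R$.

Thus Theorem 1 applies, with $H_\delta=\delta^{2-s}\langle\zeta,K^\delta\rangle$ and $|\rho_\delta|_T=o_P(\delta)$. Indeed, (H4), Lemma 10 and (11) give
$$|H_\delta|_T+|\tilde Y_\delta|_T=O_P(\delta^\kappa)\qquad\text{for every }\kappa<\nu.$$
The fraction in (4) is therefore $O_P(\delta^{2\kappa})+o_P(\delta)$, and it is $o_P(\delta)$ if $\zeta=0$. This proves parts 1 and 2.

### Part 3

Let $v=\chi|x|^{s+\nu}$, where $\chi\in C_c^\infty(U)$ equals $1$ near $0$. Take $X(0)=v$ and $F=\zeta=-\vartheta\Delta v$. Then $X=\bar X+v$, and (H1)–(H4) hold.

For small $\delta$,
$$\tilde Y_\delta=c\,\delta^\nu,\qquad G_\delta=H_\delta=-\vartheta c\,\delta^\nu,\qquad c=\int|x|^{s+\nu}\Delta K\,dx.$$
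So (4) becomes
$$\hat\vartheta_\delta-\vartheta=\delta N_\delta-\big(\vartheta^2c^2/\Gamma_0+o_P(1)\big)\delta^{2\nu}.$$
This proves part 3 whenever $c\ne0$.

For an example with $c\neq0$, take $B=A^{-\gamma}$ with $s+\nu\notin\mathbb N$. Let $\tilde K\ge0$ be nonzero and vanish near $0$. Away from the origin, $\Delta^{m+1}|x|^{s+\nu}$ is a nonzero multiple of a power of $|x|$. Integration by parts gives $c\ne0$. ∎

**Remark.** The centring $\beta\cdot\bar b$ cannot be dropped under (B). Let $d=1$ and $\gamma=0$. Let $B$ multiply by $\sigma_->0$ on $\{x<0\}$ and by $\sigma_+>0$ on $\{x>0\}$. Then
$$\Gamma(K'',K')=\tfrac12(\sigma_-^2-\sigma_+^2)\int_0^\infty(e^{r\Delta}K')(0)^2\,dr.$$
This is nonzero if $\sigma_-\ne\sigma_+$ and $K'(0)\ne0$. The parity cancellation that gives $\beta=0$ for locally homogeneous noise already appears in [AR] and [ACP].

## 5. Proofs of Theorem 3 and Corollary 4

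By (E1) and density, (E3) holds for every centred $\Phi\in L^2(\mu)$.

**Step 1: bounds on the drift.** The mean of $\Pi_Lu\,\mathcal B\Pi_Lu$ is constant in space, so $F^L(u;\phi)$ is centred. Thus $F^L(u;\phi)=I_2(q^L)$, where
$$|\hat q^L(k,l)|\le C(|k|^{-a}+|l|^{-a})\,|k+l|\,|\hat\phi(k+l)|.$$
If $n=k+l$, then $|k|^2+|l|^2\ge c(|k|^2+|n|^2)$. Since $d-2<2a<d$,
$$\sum_{k\ne0}\frac{|k|^{-2a}}{\varrho^2+|k|^2}\le C\varrho^{-2\nu}\qquad(\varrho\ge1).$$
Therefore, uniformly in $L$ and $\kappa\ge0$,
$$\sum_{k,l}\frac{|\hat q^L(k,l)|^2}{\kappa^2+|k|^2+|l|^2}\le C\sum_{n\ne0}\frac{|n|^2|\hat\phi(n)|^2}{(\kappa+|n|)^{2\nu}}.\tag{14}$$

Given $t\neq t'$, take $\kappa=|t-t'|^{-1/2}$ and split $q^L$ at $|k|^2+|l|^2=\kappa^2$. Bound the low-frequency part using (E1) and Cauchy–Schwarz. Bound the high-frequency part using (E3). Each bound is at most $C|t-t'|$ times the left side of (14). Thus
$$E|\mathcal A^L_t(\phi)-\mathcal A^L_{t'}(\phi)|^2\le C|t-t'|^{1+\nu}\|\nabla\phi\|^2.\tag{15}$$
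By Fatou's lemma, this also holds for $L=\infty$.

**Step 2: existence of the estimator.** Fix $\phi=K_\delta$ and $\psi=\Delta\phi$. By (E2) and (15), the map $t\mapsto u_t(\psi)$ is $\frac12$-Hölder in $L^2(P)$. Hence, for $t_1<t_2<t_3$,
$$E\big|(u_{t_2}-u_{t_1})(\psi)\,(\mathcal A^L_{t_3}-\mathcal A^L_{t_2})(\phi)\big|\le C_\delta(t_3-t_1)^{1+\nu/2}.$$
Apply the sewing lemma [FH, Chapter 4] in the Banach space $L^1(P)$. The left Riemann sums of $u(\psi)$ against $\mathcal A^L(\phi)$ converge to a limit $\mathcal R^L$. Their error is at most $C_\delta\,\mathrm{mesh}^{\nu/2}$, uniformly in $L\le\infty$.

For each fixed partition, the sums converge in probability as $L\to\infty$. Therefore $\mathcal R^L\to\mathcal R^\infty$ in probability. It follows that (2) is well defined, and
$$\hat\vartheta_\delta-\vartheta=\frac{\int_0^Tu(\psi)\,dM(\phi)+\mathcal R^\infty}{\int_0^Tu(\psi)^2\,dt}.\tag{16}$$

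For finite $L$, we have $\mathcal R^L=\int_0^T\Phi^L(u_t)\,dt$, where $\Phi^L(u)=u(\psi)F^L(u;\phi)$. This polynomial is odd, so it is centred. Fatou's lemma and (E3) give
$$E|\mathcal R^\infty|^2\le C\limsup_{L\to\infty}\|\Phi^L\|_{-1}^2.\tag{17}$$

**Step 3: $\mathcal R^\infty=o_P(\delta^{-3})$.** The product formula gives $\Phi^L=I_3(\psi\otimes q^L)+u(r^L)$. Here $u(r^L)$ is the derivative of $F^L(u;\phi)$ in the direction $\psi$. As $L\to\infty$, in $L^2$ modulo constants,
$$r^L\to-\mathcal B^*(\psi\nabla\phi)-\mathcal B\psi\cdot\nabla\phi.\tag{18}$$
By (14) with $\kappa=0$,
$$\|I_3(\psi\otimes q^L)\|_{-1}^2\le C\|\psi\|^2\|\phi\|^2_{\dot H^{1-\nu}}\le C\delta^{-6+2\nu}.$$

It remains to bound the two terms of (18) in $\dot H^{-1}$. For $\alpha\ge0$ we use
$$\|v\|_{\dot H^{-\alpha}}^2\le\|v\|_{L^1}^2\sum_{0<|k|\le1/\delta}|k|^{-2\alpha}+\delta^{2\alpha}\|v\|^2.\tag{19}$$

The first term has a cancellation, given by the classical stress tensor identity
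$$\psi\nabla\phi=\Delta\phi\,\nabla\phi=\nabla\cdot S,\qquad S=\nabla\phi\otimes\nabla\phi-\tfrac12|\nabla\phi|^2I.$$
We have $\|S\|_{L^1}\le C\delta^{-2}$ and $\|S\|^2\le C\delta^{-4-d}$. Since $2a<d$, (19) yields
$$\|\mathcal B^*(\psi\nabla\phi)\|_{\dot H^{-1}}^2\le C\|S\|_{\dot H^{-a}}^2\le C\delta^{-4+2a-d}=C\delta^{-6+2\nu}.$$

If $a=0$, the two terms in (18) coincide. If $a>0$, then $\|\mathcal B\psi\|\le C\delta^{a-2}$. So $v=\mathcal B\psi\cdot\nabla\phi$ satisfies $\|v\|_{L^1}\le C\delta^{a-3}$ and $\|v\|^2\le C\delta^{2a-6-d}$. Since $d\le2$, (19) gives
$$\|v\|_{\dot H^{-1}}^2\le C\delta^{-6+2a}\log(1/\delta).$$
Hence the right side of (17) is $o(\delta^{-6})$.

**Step 4: conclusion.** We have
$$\big\|u(\psi)^2-\|\psi\|^2\big\|_{-1}^2\le2\|\psi\|^2\|\nabla\phi\|^2\le C\delta^{-6}.$$
By (E3), the process $Y_\delta=\delta^2u(\psi)$ satisfies $|Y_\delta|_T^2=T\|\Delta K\|^2+O_P(\delta)$.

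Write $M(\phi)=\delta^{-1}\sqrt{2\vartheta}\,\|\nabla K\|\,w_\delta$. The Brownian motions $w_\delta$ satisfy the hypothesis of Lemma 6, because $(\nabla K)_\delta\to0$ weakly. By (16) and Step 3,
$$\delta^{-1}(\hat\vartheta_\delta-\vartheta)=\sqrt{2\vartheta}\,\|\nabla K\|\,\frac{\int_0^TY_\delta\,dw_\delta}{|Y_\delta|_T^2}+o_P(1).$$
Lemma 6 proves Theorem 3. ∎

**Proof of Corollary 4.** We use two published facts about the KPZ equation on the circle.

- Modulo constants, the law $\pi$ of a suitably scaled Brownian bridge is invariant. If $h$ starts from $\pi$, then $u=\sqrt{2\vartheta}\,\sigma^{-1}\partial_xh$ is the stationary energy solution of (5) with constant $\mathcal B$ [GJ; GP, Section 2.3].
- The KPZ semigroup $(P_t)$ is strong Feller on the closure of the smooth functions in $\mathcal C^\alpha$, for suitable $\alpha\in(0,1/2)$ [HM].

Write $K=-K_0'$ with $K_0\in C_c^\infty$. Then $\langle h,K_\delta\rangle=\delta\langle\partial_xh,(K_0)_\delta\rangle$. So the estimator for $h$ with kernel $K$ equals the estimator for $u$ with kernel $K_0$. When $h$ starts from $\pi$, Theorem 3 gives (6) with mixing convergence.

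Let $D$ be a $\pi$-null set of profiles modulo constants. For $t>0$, the function $P_t1_D$ is continuous, and it vanishes $\pi$-almost everywhere by invariance. Since $\pi$ has full support, $P_t1_D$ vanishes identically.

A solution with continuous initial data lies in the state space above at time $t_0/2$. Hence the law of $h(t_0)$ modulo constants is absolutely continuous with respect to $\pi$. By the Markov property, the law of $\partial_xh$ on $[t_0,t_0+T]$ is absolutely continuous with respect to the stationary law. Both the convergence of the Riemann sums and the mixing CLT transfer to this law. ∎

## 6. Proof of Theorem 5

Shift time so that the observation window is $[0,T]$. Let $\bar X$ now be the stationary solution of $(\partial_t-\vartheta\Delta+1)\bar X=\sigma\xi$, and put $\tilde X=X-\bar X$. Fix a small $\epsilon\in(0,1/4)$.

We use the following consequence of the solution theory of [CC] and [MW, Sections 1.1–1.3 and Theorem 1.1], which is stated there with normalised constants. On the observation window, almost surely,
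$$\tilde X\in L^\infty\mathcal C^{1/2-\epsilon},\qquad(\partial_t-\vartheta\Delta)\tilde X=-\lambda\,{:}\bar X^3{:}+R,\qquad R\in L^\infty\mathcal C^{-1-\epsilon}.\tag{20}$$
Up to mass terms, $R$ is the sum of the two right-hand sides of the paracontrolled system in [MW]. The Wick cube ${:}\bar X^3{:}$ is only a space-time distribution.

Define $Y_\delta$, $\bar Y_\delta$ and $\tilde Y_\delta$ as in Section 2.1, with $s=-1/2$.

**Step 1: the denominator.** By (11) and (20), $\sup_t|\tilde Y_\delta(t)|=O_P(\delta^{1-\epsilon})$. Also
$$E\,\bar Y_\delta(t)\bar Y_\delta(t')=\frac{\sigma^2\delta^2}{2}\big\langle e^{-|t-t'|(1-\vartheta\Delta)}(1-\vartheta\Delta)^{-1}\Delta K_\delta,\;\Delta K_\delta\big\rangle.$$
This is uniformly bounded. For $t=t'$ it tends to $\sigma^2\|\nabla K\|^2/(2\vartheta)$. For $t\ne t'$ it is at most $C\delta^2/|t-t'|$. Wick's formula therefore gives
$$|Y_\delta|_T^2\to T\sigma^2\|\nabla K\|^2/(2\vartheta)\quad\text{in probability}.\tag{21}$$

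**Step 2: the Wick cube.** Let $\bar X_\eta$ be a spatial mollification of $\bar X$, and put $\Xi(t,x)=\delta^{1/2}\bar X_\eta(t,\delta x)$. The heat kernel bound gives, uniformly in $\eta$ and for $x,x'\in\operatorname{supp}K$,
$$|E\,\Xi(t,x)\Xi(t',x')|\le C\big(\delta^{-1}|t-t'|^{1/2}+|x-x'|\big)^{-1}.$$
For $n=2,3$, the function $|x|^{-n+1/2}$ is locally integrable in $\mathbb R^3$. Hence
$$\iint_{(\operatorname{supp}K)^2}|E\,\Xi(t,x)\Xi(t',x')|^n\,dx\,dx'\le C\delta^{1/2}|t-t'|^{-1/4},\qquad n=2,3.\tag{22}$$

For $\phi\in\{K,\Delta K\}$, set $J^\eta(t;\phi)=\int_0^t\langle{:}\Xi^3{:},\phi\rangle\,dr$. As $\eta\to0$, this converges in $L^2(P)$, by dominated convergence of the covariances, to
$$J(t;\phi)=\delta^{3/2}\int_0^t\langle{:}\bar X^3{:},\phi^\delta\rangle\,dr.$$
By (22),
$$E|J^\eta(t;\phi)-J^\eta(t';\phi)|^2\le C\delta^{1/2}|t-t'|^{7/4}.$$
Hypercontractivity and Kolmogorov's criterion give $E\|J^\eta\|_{C^{4/5}}\le C\delta^{1/4}$. Consequently $J^\eta\to J$ in probability in $C^{3/4}[0,T]$, and
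$$\|J(\cdot\,;\phi)\|_{C^{3/4}}=O_P(\delta^{1/4}).\tag{23}$$
Below, $J$ without an argument means $J(\cdot\,;K)$, and likewise for $J^\eta$.

**Step 3: $\int Y_\delta\,dJ=o_P(1)$.** By (20), for $t'<t$,
$$\tilde Y_\delta(t)-\tilde Y_\delta(t')=\delta^{1/2}\int_{t'}^t\langle\vartheta\Delta\tilde X+R,(\Delta K)^\delta\rangle\,dr-\frac\lambda\delta\big(J(t;\Delta K)-J(t';\Delta K)\big).$$
By (11) and (23), $\|\tilde Y_\delta\|_{C^{3/4}}=O_P(\delta^{-1-\epsilon})$. Interpolating with the supremum bound of Step 1 gives $\|\tilde Y_\delta\|_{C^{3/8}}=O_P(\delta^{-\epsilon})$. Since $3/8+3/4>1$, Young's integral estimate yields
$$\int_0^T\tilde Y_\delta\,dJ=O_P(\delta^{1/4-\epsilon}).$$

The Gaussian process $\bar Y_\delta$ also has $C^{3/8}$ paths. So the Young integral $\int\bar Y_\delta\,dJ$ is the limit in probability of $\int\bar Y_\delta\,dJ^\eta$. To bound the second moment of the latter, apply Wick's formula to
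$$E\big[\bar Y_\delta(t)\,{:}\Xi^3{:}(t,x)\;\bar Y_\delta(t')\,{:}\Xi^3{:}(t',x')\big].$$
Pairings inside a Wick cube are excluded. Every remaining pairing therefore joins the two cubes by two or three edges.

The other edges involve $\bar Y_\delta$, and their covariances are uniformly bounded. For an edge between $\bar Y_\delta$ and $\Xi$, this follows from $\sup_x\int|x-y|^{-1}|\Delta K(y)|\,dy<\infty$. By (22) and Fatou's lemma,
$$E\Big|\int_0^T\bar Y_\delta\,dJ\Big|^2\le C\delta^{1/2}.$$

**Step 4: conclusion.** By (20), $\langle X,K_\delta\rangle$ is an Itô process plus a multiple of $J$. The Riemann sums in (2) therefore converge to an Itô integral plus a Young integral. We obtain
$$\delta^{-1}(\hat\vartheta_\delta-\vartheta)=\frac{\sigma\|K\|\int_0^TY_\delta\,dw_\delta-\lambda\int_0^TY_\delta\,dJ+\delta^{3/2}\big(Y_\delta,\langle R-\bar X,K^\delta\rangle\big)_T}{|Y_\delta|_T^2},$$
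where $w_\delta=\langle W,K_\delta\rangle/\|K\|$ and $\xi=\dot W$.

The second term of the numerator is $o_P(1)$ by Step 3. Since $R-\bar X\in L^\infty\mathcal C^{-1-\epsilon}$, the third is $O_P(\delta^{1/2-\epsilon})$ by (11). Lemma 6 and (21) now give (6), with mixing convergence. ∎
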